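\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Sharp bounds for disconnecting strongly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brouwer conjectured that at least $2k-\lambda-2$ vertices must be deleted to disconnect a strongly regular graph without isolating a vertex. We bound the amount by which this can fail. When $\mu\leq\lambda$, the shortfall is at most $\min\{\lambda/(k-\lambda),\,k^{1/3}-1\}$, and each term is attained infinitely often. For every $c<1$, it is at most $\lfloor c/(1-c)\rfloor$ for all but finitely many graphs with $\lambda\leq ck$, whatever the value of $\mu$. This is best possible when $\lfloor 1/(1-c)\rfloor$ is a prime power.
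\end{abstract}

\section{Introduction}

A strongly regular graph with parameters $(v,k,\lambda,\mu)$, or $(v,k,\lambda,\mu)$-SRG, is a non-complete $k$-regular graph on $v$ vertices in which two distinct vertices have $\lambda$ common neighbors if they are adjacent and $\mu$ otherwise. Background on these graphs can be found in \cite[Chapter 9]{BH}.

Call a set $S$ of vertices of a connected graph $G$ a {\em proper cut} if $G\setminus S$ is disconnected and has no isolated vertex. Let $\kappa_2(G)$ be the smallest size of a proper cut, or $\infty$ if there is none. Brouwer and Mesner \cite{BM} proved that the smallest disconnecting sets of a connected strongly regular graph are the neighborhoods of vertices. Brouwer's Conjecture \cite{Br} concerns the next case. It states that $\kappa_2(G)\geq 2k-\lambda-2$, the number of neighbors of an edge.

Cioab\u{a}, Kim and Koolen \cite{CKK} disproved the conjecture and asked for the best general lower bound. Among their counterexamples are the symplectic graphs $Sp(2h,n)$, where $h\geq2$ and $n$ is a prime power. These have
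\begin{equation}\label{Sp}
k=n^{2h-1},\qquad \lambda=\mu=k(n-1)/n,\qquad \kappa_2=2k-\lambda-1-n.
\end{equation}
Cioab\u{a}, Koolen and Li \cite[Theorem 2.1]{CKL} proved the conjecture for $\max(\lambda,\mu)\leq k/4$. Recently, Zhang and Li \cite{ZL} extended this to $\max(\lambda,\mu)<k/2$. They also showed that $\lambda<k/2$ alone gives $\kappa_2(G)\geq 2k-\lambda-3$, and that equality occurs. These theorems stop at $\lambda=k/2$, where the family \eqref{Sp} begins.

Here we treat every value of $\lambda/k$. We prove that, for each positive integer $j$,
\begin{equation}\label{linear}
\lambda<\frac{jk}{j+1}\ \text{ and }\ \mu\leq\frac{k}{j+1}+\frac{(j-1)\lambda}{j}
\quad\Longrightarrow\quad \kappa_2(G)\geq 2k-\lambda-1-j.
\end{equation}
This is a special case of Theorem \ref{general}. Taking $j=1$ gives the bound of \cite{CKL} and its extension to $\max(\lambda,\mu)<k/2$. Our new information concerns $\lambda\geq k/2$; below that value, the results of \cite{ZL} are more precise. For $\mu\leq\lambda$ we obtain the optimal bound
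\begin{equation}\label{clean}
\kappa_2(G)\geq 2k-\lambda-2-\frac{\lambda}{k-\lambda}
\end{equation}
and characterize equality (Theorem \ref{sharp}). For arbitrary $\mu$, inequality \eqref{clean} holds up to an error that tends to $0$ as $k\to\infty$ with $\lambda/k$ bounded away from $1$ (Theorem \ref{large}). The error cannot be removed (Proposition \ref{wallis}). Whenever $j+1$ is a prime power, \eqref{linear} becomes false if we allow equality in the first hypothesis or drop the second. We do not obtain the optimal bound for every strongly regular graph, and the last section describes the remaining range.

From now on, $G$ is a connected $(v,k,\lambda,\mu)$-SRG with vertex set $V$ and eigenvalues $k>r>-m$. We write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and we put
$$D=k-\lambda,\qquad q=\frac{k}{k-\lambda},\qquad z=2k-\lambda=(q+1)D,\qquad M=v-z.$$
If $x$ and $y$ are adjacent, then $|N(x)\cup N(y)|=z$, and $M$ vertices are adjacent to neither of them. The usual relations $rm=k-\mu$, $r-m=\lambda-\mu$ and $\mu(v-k-1)=k(D-1)$ give
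\begin{equation}\label{ids}
D-1=(r+1)(m-1),\qquad \mu v=(k-r)(k+m),\qquad \mu M=(D-1)rm.
\end{equation}

Whenever $S$ appears below, it is a proper cut that violates Brouwer's Conjecture. Let $A$ be a smallest component of $G\setminus S$ and let $B=V\setminus(A\cup S)$. Let $s,a,b$ be the sizes of $S,A,B$, and set
$$d=z-s\geq3,\qquad e=M-b.$$
Since $A$ contains an edge, $e\geq0$. Hence
\begin{equation}\label{sizes}
a=d+e,\qquad a+b=M+d,\qquad d\leq a\leq b\leq M.
\end{equation}
Our task is to bound $d$ from above. As $M>0$, the graph $G$ is primitive, that is, its complement is connected too. We will use three known results.

\begin{lemma}[Haemers \cite{H}; see {\cite[Lemma 2.3]{CKK}}]\label{haemers}
We have $4\mu ab\leq s(r+m)^2=s\left((\lambda-\mu)^2+4(k-\mu)\right)$.
\end{lemma}

\begin{lemma}[Cioab\u{a}, Kim and Koolen \cite{CKK}]\label{known}
Conference graphs satisfy Brouwer's Conjecture. The only counterexamples with $m=2$ are the triangular graphs $T(n)$ with $n\geq6$. For these, $q=2$ and $\kappa_2=2k-\lambda-3$, and the smallest proper cuts are the neighborhoods of the triangles $\{\{x,y\},\{x,w\},\{y,w\}\}$.
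\end{lemma}

In particular, $r$ and $m$ are integers and $m\geq2$ whenever $S$ exists.

\begin{lemma}[Neumaier \cite{N}]\label{neumaier}
A primitive strongly regular graph whose smallest eigenvalue is an integer $-m\leq-2$ has $\mu\leq m^3(2m-3)$.
\end{lemma}

The following estimate comes from interlacing, as in \cite{BM}.

\begin{lemma}\label{rsquare}
We have $d\leq r^2+1$, and hence $r\geq2$.
\end{lemma}
\begin{proof}
By interlacing, some component $C$ of $G\setminus S$ has largest eigenvalue at most $r$. Let $d_x$ denote the degree of $x$ in $C$. The Rayleigh quotient of the vector $(\sqrt{d_x})_{x\in C}$ is the average of $\sqrt{d_xd_y}$ over the edges $xy$ of $C$. Thus some edge has $d_xd_y\leq r^2$. For this edge, $z=|N(x)\cup N(y)|\leq s+d_x+d_y\leq s+d_xd_y+1\leq s+r^2+1$.
\end{proof}

\section{Brouwer's Conjecture fails by at most $\lambda/(k-\lambda)$ when $\mu\leq\lambda$}

This section settles the problem of the best lower bound for graphs with $\mu\leq\lambda$. When $q$ is an integer, call a clique {\em copolar} if it has $q+1$ vertices and every vertex outside it has $0$ or $q$ neighbors in it. The lines of the copolar spaces used in \cite{CKK} are examples.

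\begin{theorem}\label{sharp}
If $G$ is a connected $(v,k,\lambda,\mu)$-SRG with $\mu\leq\lambda$, then
$$\kappa_2(G)\geq 2k-\lambda-1-\min\left\{\frac{k}{k-\lambda},\ k^{1/3}\right\}.$$
Moreover, $\kappa_2(G)=2k-\lambda-1-\frac{k}{k-\lambda}$ if and only if $G$ has a copolar clique. In that case the smallest proper cuts are exactly the neighborhoods of the copolar cliques.
\end{theorem}

By \eqref{Sp}, the first term is attained by every $Sp(2h,n)$ and the second by every $Sp(4,n)$. We begin with the case of large $q$.

\begin{lemma}\label{largeq}
If $r\geq m\geq3$ and $q>m$, then $d\leq m+1$.
\end{lemma}
\begin{proof}
Let $\mathcal{A}$ be the adjacency matrix and $J$ the all-ones matrix. Then $\mathcal{A}+mI-\frac{k+m}{v}J$ is positive semidefinite. Let $\mathbf{x}$ be the vector equal to $1/(a+m-1)$ on $A$, to $1/(b+m-1)$ on $B$, and to $0$ on $S$. With $\varphi(x)=x/(x+m-1)$, the entries of $\mathbf{x}$ sum to $\varphi(a)+\varphi(b)$. There are no edges between $A$ and $B$, so $\mathbf{x}^T(\mathcal{A}+mI)\mathbf{x}\leq\varphi(a)+\varphi(b)$. By \eqref{ids}, it follows that
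$$\varphi(a)+\varphi(b)\leq\frac{v}{k+m}=\frac{k-r}{\mu}=1+\frac{M}{m(r+1)}.$$
As $\varphi$ is concave, \eqref{sizes} gives $\varphi(d)+\varphi(M)\leq\varphi(a)+\varphi(b)$. Suppose that $d\geq m+2$. Then
\begin{equation}\label{psi}
\frac{m+2}{2m+1}\leq\varphi(d)\leq\psi(M),\quad\text{where }\ \psi(x)=\frac{m-1}{x+m-1}+\frac{x}{m(r+1)}.
\end{equation}
Put $g=(m-2)r+m$. Since $k>mD$, we have $\mu=k-rm>m(D-r)=mg$. Therefore
$$m+2\leq M<M_0:=\frac{r(r+1)(m-1)}{g}.$$
The function $\psi$ is convex, so it suffices to contradict \eqref{psi} at the two endpoints. First,
$$\psi(m+2)\leq\frac{m-1}{2m+1}+\frac{m+2}{m(m+1)}<\frac{m+2}{2m+1},$$
where the last inequality is equivalent to $m^2-2m-2>0$. Second, $\psi(M_0)=\frac{g}{g+r^2+r}+\frac{r(m-1)}{mg}$, and so
$$\frac{m+1}{2m}-\psi(M_0)=\frac{(r-m)(r+1)\left((m-1)g-2r\right)}{2mg(g+r^2+r)}\geq0.$$
Since $\frac{m+1}{2m}<\frac{m+2}{2m+1}$, we are done.
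\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Both $q$ and $k^{1/3}$ exceed $1$, so only proper cuts with $d\geq3$ need to be considered. Note that $r\geq m$. We first assume $d\geq q+1$ and show that $d=q+1$ and that $S$ is the neighborhood of a copolar clique. For $m=2$ this is contained in Lemma \ref{known}. Let $m\geq3$. Then $q\leq m$ by Lemma \ref{largeq}.

The set $V\setminus B$ has $z+e$ vertices and contains $N(x)$ for every $x\in A$. Let $T_x=V\setminus(B\cup N(x))$. For distinct $x,y\in A$ we have
$$|T_x|=D+e,\qquad |T_x\cap T_y|=e-\lambda+|N(x)\cap N(y)|\leq e.$$
As in the inproduct bound of \cite[Lemma 2.2]{BK}, apply the Cauchy--Schwarz inequality to the number of sets $T_x$ containing each vertex of $V\setminus B$. This gives $a(D+e)^2\leq(z+e)(D+ae)$. Using $a=d+e$ and $z=2D+\lambda=(q+1)D$, we rewrite it as
\begin{equation}\label{key}
D^2(d-q-1)+e\left(D(D-1)-a\lambda\right)\leq0.
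\end{equation}

Suppose that $e>0$. Then $a\geq D(D-1)/\lambda=(D-1)/(q-1)$. If $\lambda=\mu$, this says $a\geq M$, which is impossible because $a\leq b=M-e$. Hence $u:=\lambda-\mu=r-m$ is positive. We also have $2b\geq M+q+1$ and $s\leq(q+1)(D-1)$. Lemma \ref{haemers} now yields
$$2\mu(M+q+1)\leq(q^2-1)(r+m)^2.$$
Substituting \eqref{ids}, $\mu=(q-1)D-u$ and $D=rm-u$, we obtain $f(q)\leq0$, where
$$f(x)=2rm(r+1)(m-1)-2u(x+1)-(x^2-1)(r^2+m^2+2u).$$
But $f$ is decreasing for $x\geq1$, so
$$f(q)\geq f(m)=u\left((m-1)^2u+2m(m^2-2m-1)\right)>0,$$
a contradiction.

Thus $e=0$, and \eqref{key} gives $a=d=q+1$. The sets $T_x$ are pairwise disjoint and of size $D$, so they partition the $(q+1)D$ vertices of $V\setminus B$. Since $x\in T_x$, the set $A$ is a clique. Each vertex of $S$ lies in exactly one $T_x$ and therefore has $q$ neighbors in $A$. Hence $A$ is copolar and $S=N(A)$.

We have shown that $d\leq q+1$ in all cases. Together with Lemmas \ref{known} and \ref{largeq}, this gives $d\leq m+1$. As $D=1+(r+1)(m-1)\geq m^2$, we get $k=qD\geq(d-1)^3$. This proves the inequality.

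Finally, let $C$ be a copolar clique. Counting the edges leaving $C$ gives $|N(C)|=(q+1)(k-q)/q=z-q-1$. Hence $M>0$ vertices lie outside $C\cup N(C)$. Counting paths of length two to $C$ shows that each of them has $(q+1)\mu/q$ neighbors in $N(C)$. This is less than $k$ because $\mu\leq\lambda=k(q-1)/q$. So $N(C)$ is a proper cut.
\end{proof}

\section{A lower bound for arbitrary $\lambda$ and $\mu$}

We now allow $\mu>\lambda$. The proof combines Lemma \ref{haemers} with a count of common neighbors in a connected set. These two ingredients also appear in \cite{CKL,ZL}. Here the count is applied to the whole of $A$.

\begin{theorem}\label{general}
Let $G$ be a connected $(v,k,\lambda,\mu)$-SRG, let $t=\max(\mu-\lambda,0)$, and let $j$ be a positive integer. If
\begin{equation}\label{hyp}
(k-\lambda)\left(j(k-\lambda)-\lambda\right)>\frac{j(j+1)}{j+2}\,(2k-\lambda)\,t,
\end{equation}
then $\kappa_2(G)\geq2k-\lambda-1-j$.
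\end{theorem}
\begin{proof}
If $t=0$, then \eqref{hyp} says $j>q-1$, and Theorem \ref{sharp} applies. Let $t=m-r>0$ and suppose that there is a proper cut with $d\geq j+2$. If $d>j+2$, move a leaf of a spanning tree of $A$ into $S$. The cut remains proper and $d$ drops by one. We may therefore assume that $d=j+2$. Put
$$\alpha_0=2-\frac2d,\qquad W=k^2-z\mu=D^2-zt,\qquad w=k-\mu-\alpha_0t.$$
Then $dW-zw=D(jD-\lambda)-\frac{j(j+1)}{j+2}zt$, so \eqref{hyp} is equivalent to
\begin{equation}\label{hyp2}
dW>zw.
\end{equation}

Let $\alpha$ be the average degree of the subgraph induced by $A$. As $A$ is connected and $a\geq d$, we have $\alpha\geq\alpha_0$. Let $p_y$ be the number of neighbors of a vertex $y$ in $A$. Then
$$\sum_{y\in A}p_y=a\alpha,\qquad\sum_{y\in S}p_y=a(k-\alpha),\qquad\sum_{y\in A\cup S}p_y^2=a(k-\mu+a\mu-t\alpha).$$
Applying the Cauchy--Schwarz inequality on $A$ and on $S$ separately gives $F(\alpha)\geq0$, where
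$$F(x)=s(k-\mu+a\mu-tx-x^2)-a(k-x)^2.$$
The function $F$ is concave, and $F'(x)=2ak-st-2(a+s)x$. We split the argument according to the sign of $F'(\alpha_0)$.

{\bf Case 1.} $F'(\alpha_0)\leq0$.

Here $F(\alpha_0)\geq F(\alpha)\geq0$, that is,
$$a\left((k-\alpha_0)^2-s\mu\right)\leq s(w-\alpha_0^2)=s(r-\alpha_0)(m+\alpha_0).$$
The right side is positive because $r\geq2$. Hence the inequality remains true when $a$ is replaced by $d\leq a$. Since $s+d=z$, we get
$$\frac{dk^2}{z}\leq d\left(\frac{(k-\alpha_0)^2}{s}+\frac{\alpha_0^2}{d}\right)\leq d\mu+w.$$
Thus $dW\leq zw$, contrary to \eqref{hyp2}.

{\bf Case 2.} $F'(\alpha_0)>0$.

Since $a+s\geq z$, we have $st<2ak-2\alpha_0z$. Lemma \ref{haemers} gives
\begin{equation}\label{case2}
\mu ab\leq s(k-\mu)+\frac{st^2}{4}<s(k-\mu)+\frac{(ak-\alpha_0z)t}{2}.
\end{equation}
We have $W=D(k-\mu)-kt$, so \eqref{ids} implies
\begin{equation}\label{WM}
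W-(k-\mu)=\mu M-kt.
\end{equation}
By \eqref{hyp2} and \eqref{WM},
$$s(k-\mu)=zw+\alpha_0zt-d(k-\mu)<d(\mu M-kt)+\alpha_0zt.$$
Put $\rho=z/k\leq2$ and $\sigma=d-\alpha_0\rho$, so that $\sigma\geq(d-2)^2/d>0$. Inserting the last display into \eqref{case2} and using $ab-dM=e(b-d)$, we obtain
\begin{equation}\label{esigma}
2\mu e(b-d)<kt(e-\sigma).
\end{equation}
In particular, $e>\sigma$.

Next we bound $kt$. Let $\tau=\rho w/d$. By Lemma \ref{rsquare},
$$w=r^2+(r-\alpha_0)t>r^2\geq\max(4,d-1).$$
Hypothesis \eqref{hyp} implies $k<(d-1)D$, so $\rho=1+D/k>d/(d-1)$. Hence $\tau>1$. Now \eqref{hyp2} reads $W>k\tau$, and \eqref{WM} gives
$$\mu M-kt>k\tau-(k-\mu)>\mu\tau.$$
Also,
$$\tau+2\sigma-d=d+\rho\left(\frac wd-2\alpha_0\right)\geq d-2\left(4-\frac8d\right)=\frac{(d-4)^2}{d}\geq0.$$
Therefore $kt<\mu(M-d+2\sigma)=\mu(b-d+e+2\sigma)$. Substituting in \eqref{esigma} and rearranging, we find
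$$(e+\sigma)(b-d)<(e-\sigma)(e+2\sigma)<e(e+\sigma).$$
Thus $b<d+e=a$, contrary to the choice of $A$.
\end{proof}

The next corollary gives two simpler forms of the theorem. The first is statement \eqref{linear}.

\begin{corollary}\label{forms}
Let $G$ be a connected $(v,k,\lambda,\mu)$-SRG and let $\nu=\max(\lambda,\mu)$.
\begin{enumerate}
\item If $j$ is a positive integer and $j(k-\lambda)-\lambda$ is positive and at least $j(j+1)(\mu-\lambda)$, then $\kappa_2(G)\geq2k-\lambda-1-j$.
\item If $(2k-\lambda)\nu<k^2$, then
$$\kappa_2(G)\geq2k-\lambda-2-\frac{\lambda(k-\lambda)}{k^2-(2k-\lambda)\nu}.$$
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, $z=2D+\lambda<(j+2)D$, and \eqref{hyp} follows. In the second case, $k^2-z\nu=D^2-zt>0$. Take $j=\lfloor\lambda D/(D^2-zt)\rfloor+1$. Then $D(jD-\lambda)>jzt$, and \eqref{hyp} holds again.
\end{proof}

\section{Brouwer's Conjecture for large graphs with $\lambda\leq ck$}

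We show next that no condition on $\mu$ is needed once $k$ is large compared with $k/(k-\lambda)$.

\begin{theorem}\label{large}
Let $0<\varepsilon\leq1$. If $G$ is a connected $(v,k,\lambda,\mu)$-SRG with $k\geq3\varepsilon^{-4}(q+1)^{10}$, where $q=k/(k-\lambda)$, then
$$\kappa_2(G)>2k-\lambda-2-\frac{\lambda}{k-\lambda}-\varepsilon.$$
\end{theorem}
\begin{proof}
We may assume that $G$ violates Brouwer's Conjecture and, by Theorem \ref{sharp}, that $t=\mu-\lambda\geq1$. We have $D=rm+t=r^2+(r+1)t$. Hence
$$t<\frac{D}{r+1}\qquad\text{and}\qquad D-1\geq rm>\frac{rD}{r+1}.$$
The complement of $G$ is primitive and has smallest eigenvalue $-(r+1)$, and its parameter $\mu$ equals $M$. By \eqref{ids} and Lemma \ref{neumaier},
$$\frac{r^2k}{q^2(r+1)^2}<M\leq(r+1)^3(2r-1).$$
As $(r+1)(2r-1)<3r^2$, we get $k<3q^2(r+1)^4$. The hypothesis now implies $r+1>(q+1)^2/\varepsilon$.

Let $j=\lceil\lambda/D+\varepsilon\rceil$ and $\eta=j-\lambda/D$, so that $\varepsilon\leq\eta<\varepsilon+1$. Then $j=q-1+\eta<q+1$ and $(j+1)/\eta=1+q/\eta\leq(q+1)/\varepsilon$. Therefore
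$$j(j+1)t<\eta(r+1)t<\eta D=jD-\lambda,$$
and the first part of Corollary \ref{forms} completes the proof.
\end{proof}

\begin{corollary}\label{ck}
Let $0<c<1$. All but finitely many connected strongly regular graphs with $\lambda\leq ck$ satisfy
$$\kappa_2(G)\geq2k-\lambda-2-\left\lfloor\frac{c}{1-c}\right\rfloor.$$
If $\lfloor1/(1-c)\rfloor$ is a prime power, then infinitely many of them attain equality.
\end{corollary}
\begin{proof}
We have $\lambda/D\leq c/(1-c)$ and $q\leq1/(1-c)$. Apply Theorem \ref{large} with $\varepsilon=\lfloor c/(1-c)\rfloor+1-c/(1-c)$. The exceptions have bounded valency, and $v\leq k^2+1$. For equality, use \eqref{Sp} with $n=\lfloor1/(1-c)\rfloor$.
\end{proof}

\section{Brouwer's Conjecture for complements of Wallis graphs}

We show that \eqref{clean} fails for arbitrarily large graphs with $\lambda/k$ close to $1-1/n$, for every prime power $n$. The graphs come from a construction of Wallis \cite{W} (see also Fon-Der-Flaass \cite{FDF}). Zhang and Li \cite{ZL} obtained examples with $n=2$ by prescribing signs in a closely related construction, and our choice of labels plays the same role.

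\begin{prop}\label{wallis}
For every prime power $n$ and every $h\geq3$, there is a connected strongly regular graph $G$ with
$$k=n^{2h}-1,\qquad\lambda=n^{2h}-n^{2h-1}-2,\qquad\mu=\lambda+n^h-n^{h-1}+2,$$
such that $\kappa_2(G)=2k-\lambda-1-n$. For this graph, $\lambda<k(n-1)/n$.
\end{prop}
\begin{proof}
Write $[i]=(n^i-1)/(n-1)$. The vertices are the pairs $(P,f)$, where $P$ is a point of $PG(h,n)$ and $f$ is a linear functional on $\mathbb{F}_n^{h+1}$ vanishing on $P$. For a line $\ell$ through $P$, there are $n$ possible restrictions $f|_\ell$. Label them bijectively by $\mathbb{F}_n$, separately for each pair $(P,\ell)$. Give the zero restriction the label $0$, except for one pair $(P_0,\ell_0)$, where it gets the label $1$. In a graph $H$, join $(P,f)$ to $(Q,g)$ when $P\neq Q$ and their labels on the line $PQ$ agree. Let $G$ be the complement of $H$.

The graph $H$ has $n^h[h+1]$ vertices and valency $n^h[h]$. Two vertices $(P,f)$ and $(P,f')$ have $n^{h-1}$ common neighbors over each of the $n[h-1]$ points of $\ker(f-f')$ other than $P$, and none elsewhere. If $P\neq Q$, then $(P,f)$ and $(Q,g)$ have $n^{h-2}$ common neighbors over each of the $n^2[h-1]$ points off the line $PQ$. Over each of the other $n-1$ points of $PQ$, they have $n^{h-1}$ common neighbors if they are adjacent and none otherwise. Thus $H$ is strongly regular. It follows that $G$ has the stated parameters and that $M=n^h[h-1]$.

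Let $X$ consist of the $n+1$ vertices $(P,0)$ with $P\in\ell_0$. It induces a star in $G$ with center $(P_0,0)$. Let $Y$ consist of the vertices $(Q,g)$ such that $Q\notin\ell_0$ and $g$ vanishes on the plane spanned by $Q$ and $\ell_0$. Then $|Y|=n^2[h-1]\cdot n^{h-2}=M$. Every vertex of $X$ is adjacent in $H$ to every vertex of $Y$, since both labels are $0$. The $n^{h-2}\geq2$ vertices of $Y$ over a given point form a clique of $G$. Hence $V\setminus(X\cup Y)$ is a proper cut of $G$ of size $2k-\lambda-1-n$.

For the lower bound, use the first part of Corollary \ref{forms} with $j=n$. Indeed,
\begin{align*}
nD-\lambda-n(n+1)(\mu-\lambda)&=n^{2h-1}-n^{h+2}+n^h-2n^2-n+2\\
&\geq(n-2)(n^2-1)\geq0.\qedhere
\end{align*}
\end{proof}

\section{Final Remarks}

The results above suggest that every connected strongly regular graph satisfies
\begin{equation}\label{question}
\kappa_2(G)\geq2k-\lambda-2-\left\lceil\frac{\lambda}{k-\lambda}\right\rceil.
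\end{equation}
The graphs in \eqref{Sp} and in Proposition \ref{wallis} attain this bound. We have not been able to prove or disprove it in full. It holds when $\mu\leq\lambda$ by Theorem \ref{sharp}, and when $k\geq3(q+1)^{10}$ by Theorem \ref{large}. It also holds when $\mu>\lambda$ and $k\leq q^3$, because then $d\leq M\leq(D-1)/(q-1)\leq q+1$. A counterexample must therefore satisfy
$$\mu>\lambda\qquad\text{and}\qquad q^3<k<3(q+1)^{10}.$$

Small cuts of a different shape do occur in this range. Let $U_0$ be a hyperplane of $\mathbb{F}_n^5$, with $n\geq3$. The twisted Grassmann graph of diameter two \cite{DK} has as vertices the $1$-spaces in $U_0$ and the $3$-spaces not in $U_0$. The $1$-spaces form a clique, a $1$-space is adjacent to the $3$-spaces containing it, and two $3$-spaces are adjacent when they meet in a $2$-space. Its complement $G$ is strongly regular with
$$k=n^6+n^5+n^4,\qquad D=n^4+2n^3+n^2-n,\qquad M=(n+1)^2,\qquad r=n.$$
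Take two $1$-spaces $y,y'$ in $U_0$ and a hyperplane $U\neq U_0$ containing both. Let $A$ consist of $y$ and the $n^2$ three-dimensional subspaces of $U$ that contain $y'$ but not $y$. Define $B$ by exchanging $y$ and $y'$. In $G$, these sets induce two stars with no edges between them, and $d=2(n^2+1)-M=(n-1)^2$. Thus $d$ is asymptotic to each of $q$, $k^{1/3}$ and $r^2$ as $n\to\infty$. So Lemma \ref{rsquare} is asymptotically sharp, and a proof of \eqref{question} would have to handle nearly extremal cuts in which neither side is close to a clique.

\end{document}
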